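\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand\norm[1]{\lVert#1\rVert}

\title{Equilibrium Determinacy and Uniqueness with Long-Lived Overlapping Generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that long lives remove the indeterminacy of the overlapping generations model. We study economies with several goods, heterogeneous agents, capital and aggregate risk. Markets are sequentially complete, and agents live for $T$ periods and have additively separable utilities with discount factor $\beta$. Suppose that $(1-\beta)T/\log T$ exceeds a constant determined by bounds on the primitives. Then fiat money is worthless, every equilibrium is Pareto optimal, sunspots do not matter, and the number of equilibria is generically finite. With a common isoelastic utility, equilibrium is unique. These results concern all equilibria, stationary or not, and allow any degree of risk aversion. The required lifespan is of the right order up to the logarithm. The reason for determinacy is that substitution effects accumulate over all $T$ living cohorts, while the income effects of entering cohorts are only of order $1/(1-\beta)$.
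\end{abstract}

\noindent\textbf{JEL Classification:} C62; D50; D51; E21\\

\noindent\textbf{Keywords:} overlapping generations; determinacy; equilibrium uniqueness; sunspots; substitution effects

\section{Introduction}

Whether competitive equilibrium determines prices is a basic question of dynamic economics, and its two standard models give opposite answers. With finitely many infinitely lived consumers, equilibria are Pareto optimal and generically finite in number, and fiat money has no value (Kehoe and Levine, 1985). With overlapping generations, money can be valued, equilibria can be inefficient, and they can form a continuum (Samuelson, 1958; Gale, 1973). They can also depend on sunspots (Azariadis, 1981; Cass and Shell, 1983).

Which answer applies when lives are long but finite? Counting dimensions suggests that long lives make matters worse. An economy with $T$-period lives and $L$ goods can be rewritten with two-period lives and $(T-1)L$ goods, and the possible dimension of indeterminacy grows with the number of goods (Kehoe and Levine, 1985). Three periods of life, one good and isoelastic utility already permit indeterminacy without money (Kehoe and Levine, 1990), and Farmer and Zabczyk (2022) find indeterminacy in a calibrated model with many generations. In the other direction, Aiyagari (1987, 1988, 1989) fixed the discount factor in a stationary exchange economy and let the lifespan grow. He proved that monetary steady states and short cycles disappear, and that nonmonetary steady states become optimal. His results concern stationary and periodic equilibria. To our knowledge, whether long lives make equilibrium determinate has remained open.

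This paper gives a positive answer for discounted, additively separable utilities. The economy may be nonstationary and may have several goods, heterogeneous agents, aggregate risk, and capital. Let $N_\beta=1/(1-\beta)$ be the effective horizon of a consumer. If $T$ exceeds a constant multiple of $N_\beta\log T$, then every equilibrium is nonmonetary, optimal and free of sunspots, and for almost every initial wealth distribution there are finitely many equilibria. Equilibrium is unique if the initial generations share an isoelastic utility. It is also unique in one-good exchange economies with heterogeneous utilities and a constant aggregate endowment. The conclusions about money and uniqueness can fail when $T\le N_\beta/4$.

The argument adapts an idea of Wang (2026). In finite exchange economies, he first bounds all equilibrium objects uniformly. He then shows that, in a discount-weighted norm, substitution effects accumulate faster than income effects as the effective number of commodities grows. We use the same comparison, but the accumulation is across cohorts. All $T$ living cohorts substitute away from a commodity whose price rises. An entering agent's marginal utility of wealth, however, depends mostly on prices in her first $N_\beta$ periods. The income effects of infinitely many future generations are therefore smaller than the substitution effect by a factor of order $N_\beta/T$. Only the finitely many initial agents remain, and they can be treated by the method of Negishi (1960).

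The hard step is to bound every equilibrium. One cannot simply pass to the limit of infinite lives, because entrants eventually replace the whole population, however large $T$ is. Nor can one assume that prices are summable, as the weighted norm requires. We derive summability from the fact that the living hold nonnegative aggregate wealth. We then show that consumption stays within bounds that do not depend on $T$ or $\beta$.

The closest global results are those of Kehoe, Levine, Mas-Colell and Woodford (1991), who assume gross substitutability in exchange economies. Without that assumption, determinacy has mainly been studied near steady states, numerically (Laitner, 1990) or through criteria to be checked at a given equilibrium (Kehoe and Levine, 1985; Gorokhovsky and Rubinchik, 2019). Geanakoplos (2008) and Toda and Walsh (2024) survey the subject.

Our results also bear on recursive methods. Kubler and Polemarchakis (2004) show that an equilibrium that is Markov in the wealth distribution need not exist. Positive results use rich heterogeneity within generations (Citanna and Siconolfi, 2010) or atomless shocks (Brumm, Kryczka and Kubler, 2017). Brumm and Kubler (2013) propose Negishi weights as the state. With long lives, we find that \emph{every} equilibrium is Markov in those weights, and also in wealth when utility is common and isoelastic.

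Sections \ref{s:model} and \ref{s:ass} give the model and the assumptions. Section \ref{s:main} states the results, and Section \ref{s:proof} proves them. Section \ref{s:disc} examines two of the assumptions through examples, and Section \ref{s:end} lists what remains open. The appendix contains the proofs of the equilibrium bounds and of existence.

\section{Model}\label{s:model}

\subsection{Economy}

Uncertainty is described by an infinite event tree with root $0$. A node $\xi$ has a date $t(\xi)$, a probability $P(\xi)>0$, and a finite nonempty set $\xi^+$ of successors. Its predecessor is $\xi^-$. A commodity $n$ is one of $L$ goods at one node, and the symbol $\xi$ also stands for good $1$ at node $\xi$. We write $n\succeq\xi$ if $n$ is located at $\xi$ or at a descendant of $\xi$, and call $t(n)-t(\xi)$ its \emph{depth} below $\xi$.

Fix $\beta\in(0,1)$ and let $N_\beta=1/(1-\beta)$. A commodity $n$ at node $\xi$ has weight $\pi_n=\beta^{t(\xi)}P(\xi)$. The weights at depth $j$ below $\xi$ thus sum to $L\beta^j\pi_\xi$.

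At every node, $H$ \emph{entrants} are born, and they live for $T\ge2$ dates. At the root there is also a set $O$ of \emph{initial agents}, $H$ for each remaining lifetime $1,\dots,T-1$. Agent $i$ has first node $b(i)$ and lifetime $T_i$, with $T_i=T$ for entrants. Let $D_i$ be the set of commodities at depth less than $T_i$ below $b(i)$. Her utility is
$$U_i(x_i)=\sum_{n\in D_i}\pi_nu_{in}(x_{in}),\qquad x_i\gg0,$$
and her endowment is $(\omega_{in})_{n\in D_i}$. The set $I_\xi$ of agents alive at $\xi$ has $I=TH$ members. Let $O_\xi$ be $I_\xi$ without the entrants born at $\xi$, so that $O_0=O$. A sum $\sum_i x_{in}$ runs over the agents with $n\in D_i$.

Investing $k_\xi\ge0$ units of good $1$ per capita at $\xi$ yields $f_\zeta(k_\xi)$ units per capita at each $\zeta\in\xi^+$, including undepreciated capital. Initial capital $k_{0^-}$ is given and yields $f_0(k_{0^-})$. Pure exchange is the case $f\equiv0$. Put $W_\xi(k)=f_\xi(k)-kf_\xi'(k)$ and $W_\xi(0)=0$. The wage and capital income are
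$$w_\xi=W_\xi(k_{\xi^-}),\qquad \kappa_\xi=f_\xi(k_{\xi^-})-w_\xi .$$
Agent $i$ supplies $e_{i\xi}$ units of labor, where $\sum_{i\in I_\xi}e_{i\xi}=I$. Her income in kind is $y_{i\xi}=\omega_{i\xi}+e_{i\xi}w_\xi$ for good $1$, and $y_{in}=\omega_{in}$ for the other goods.

An initial agent also owns financial wealth $a_i$, measured in good $1$ at the root, and a share $\theta_i\ge0$ of a fixed stock of fiat money. Here $\sum_Oa_i=I\kappa_0$ and $\sum_O\theta_i=1$.

\subsection{Equilibrium}

Markets are sequentially complete, so we use present-value prices. An \emph{equilibrium} consists of prices $p\gg0$, consumption $x\gg0$, capital $k\ge0$, and values $B_\xi\ge0$ of the money stock, such that:
\begin{enumerate}
\item[(E1)] Each $x_i$ maximizes $U_i$ subject to $\sum_{n\in D_i}p_n(x_{in}-y_{in})\le0$. For an initial agent the right side is $p_0a_i+\theta_iB_0$.
\item[(E2)] $\sum_{\zeta\in\xi^+}p_\zeta f_\zeta'(k_\xi)\le p_\xi$, with equality if $k_\xi>0$.
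\item[(E3)] $\sum_i(x_{i\xi}-\omega_{i\xi})=I\bigl(f_\xi(k_{\xi^-})-k_\xi\bigr)$, and $\sum_i(x_{in}-\omega_{in})=0$ for the other goods.
\item[(E4)] $B_\xi=\sum_{\zeta\in\xi^+}B_\zeta$, and the wealth carried into $\xi$ is the value of capital and money:
$$\sum_{i\in O_\xi}\ \sum_{n\in D_i,\,n\succeq\xi}p_n(x_{in}-y_{in})=Ip_\xi\kappa_\xi+B_\xi .$$
\end{enumerate}
Equilibria that differ by a common scaling of $(p,B)$ are identified. No stationarity, convergence or transversality condition is imposed. An allocation $(x,k)$ is \emph{feasible} if it satisfies (E3). Pareto optimality refers to the utilities $U_i$, so agents born at different nodes are different agents.

\section{Assumptions}\label{s:ass}

\subsection{Baseline Assumptions}

Let $r_{in}=-u_{in}'/u_{in}''$ denote risk tolerance. Fix a number $\Gamma\ge2$, as large as desired.
\begin{enumerate}
\item[(A1)] Each $u_{in}$ is $C^2$ on $(0,\infty)$, with $u_{in}'>0>u_{in}''$. For all $n,n'\in D_i$ and $x>0$,
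$$1/\Gamma\le u_{in}'(1)\le\Gamma,\qquad u_{in}'(x)\le\Gamma u_{in'}'(x),\qquad x/\Gamma\le r_{in}(x)\le\Gamma x .$$
\item[(A2)] $1/\Gamma\le\omega_{in}\le\Gamma$ and $0\le e_{i\xi}\le\Gamma$.
\item[(A3)] Each $f_\xi$ is continuous, nondecreasing and concave on $[0,\infty)$, and $C^2$ on $(0,\infty)$, with
$$f_\xi(0)=0,\qquad f_\xi(k)\le\Gamma+(1-1/\Gamma)k,\qquad k^2|f_\xi''(k)|\le\Gamma(1+k).$$
Initial capital satisfies $k_{0^-}\le\bar k:=2\Gamma^2$.
\item[(A4)] The vector $a$ lies in $\mathcal A=\{a:\sum_Oa_i=I\kappa_0,\ -1/(2\Gamma)\le a_i\le2\bar k\}$.
\end{enumerate}

Assumption (A1) is the preference assumption of Wang (2026), with a normalization. It allows relative risk aversion anywhere in $[1/\Gamma,\Gamma]$. Assumption (A2) allows retirement from work, provided a small endowment remains. Assumption (A3) covers pure exchange and Cobb--Douglas production with bounded productivity and positive depreciation. By induction along the tree, every feasible allocation satisfies
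\begin{equation}\label{feas}
k_\xi\le\bar k,\qquad f_\xi(k_{\xi^-})<\bar k,\qquad \sum_ix_{in}\le\bar kI .
\end{equation}
Assumption (A4) keeps each initial agent solvent and small. Since $0\le\kappa_0<\bar k$, the set $\mathcal A$ has nonempty interior in its hyperplane.

\subsection{Long-Life Assumption}

\begin{enumerate}
\item[(A5)] $T\ge\Theta N_\beta\log T$.
\end{enumerate}
The constant $\Theta$ is supplied by the theorems. For each $\beta$, (A5) holds for all large $T$, which is the limit studied by Aiyagari. The assumption also lets $\beta$ approach one as $T$ grows.

\section{Equilibrium Determinacy and Uniqueness}\label{s:main}

\begin{theorem}\label{t:det}
There is a constant $\Theta$, depending only on $\Gamma$, $L$ and $H$, for which \textnormal{(A1)--(A3)} and \textnormal{(A5)} imply the following.
\begin{enumerate}
\item[(i)] In every equilibrium, $B\equiv0$, $\sum_np_n<\infty$, and the allocation is Pareto optimal.
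\item[(ii)] An equilibrium exists for every $a\in\mathcal A$. For Lebesgue-almost every $a\in\mathcal A$, the number of equilibria is finite.
\end{enumerate}
\end{theorem}

Even finite economies can have several equilibria, so we add structure to obtain uniqueness.

\begin{theorem}\label{t:uni}
Suppose \textnormal{(A1)--(A5)} hold, together with one of the following conditions.
\begin{enumerate}
\item[\textnormal{(U1)}] The initial agents share an isoelastic utility: $u_{in}'(x)=\tau_nx^{-\gamma}$ for all $i\in O$.
\item[\textnormal{(U2)}] There is one good and no production, the aggregate endowment is the same at all nodes, and each agent has a time-invariant utility $u_{in}=u_i$ from a finite set $\mathcal U$.
\end{enumerate}
If $\Theta$ is large enough, there is exactly one equilibrium. The required $\Theta$ depends only on $\Gamma$, $L$, $H$ and, under \textnormal{(U2)}, on $\mathcal U$.
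\end{theorem}

Under (U1), the transition path of a life-cycle economy with capital is globally unique, for any $\gamma$ and any sequence of bounded shocks, once lives are long enough.

The next two corollaries assume (A1)--(A5), with $\Theta$ large and depending only on $\Gamma,L,H$. Without (A4), they apply to the continuation of an equilibrium from any node of date at least $2T$.

\begin{corollary}\label{c:sun}
Suppose the tree is generated by a fundamental process and an independent sunspot process, and the primitives depend only on the former. Then every equilibrium allocation is independent of the sunspots.
\end{corollary}

Call the economy \emph{Markov} if the tree is generated by a finite Markov chain, $f_\xi$ depends only on the current shock, and $u_{in},\omega_{in},e_{i\xi}$ depend only on the good, the current shock, and the agent's age and type.

\begin{corollary}\label{c:rec}
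In a Markov economy, let the state at $\xi$ consist of the shock, inherited capital, and the ratios of the marginal utilities of wealth of the agents in $O_\xi$. One time-invariant function, defined on the states reached in equilibrium, gives current consumption, investment, spot and one-period relative prices, and the successor states in every equilibrium. If all agents share an isoelastic utility and also $T\ge\Theta N_\beta^{3/2}$, the distribution of financial wealth can replace the marginal utilities.
\end{corollary}

\section{Proof of Main Theorems}\label{s:proof}

We first bound all equilibria. We then compare two of them, and show that the substitution effect is of order at least $T$ while the entrants' income effect is of order at most $N_\beta$.

Throughout, (A1)--(A3) and (A5) hold, and $N=N_\beta$. The letters $c$ and $C$ denote positive constants that depend only on $\Gamma,L,H$ and may change from line to line. We increase $\Theta$ finitely many times, which does not affect these constants. By (A5), $T$ and $T/N$ are large when $\Theta$ is large.

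\subsection{Frisch Demands}

As in Bewley (1980), we express demand in terms of the marginal utility of wealth. Let $e^{-\mu_i}$ be agent $i$'s Lagrange multiplier, call $\mu_i$ her \emph{weight}, and put $\ell_n=\log(p_n/\pi_n)$. The first-order conditions are
\begin{equation}\label{foc}
x_{in}=\varphi_{in}(\mu_i-\ell_n),\qquad\text{where }\varphi_{in}(s)=(u_{in}')^{-1}(e^{-s}).
\end{equation}
Scaling prices adds a common constant to all $\mu_i$ and $\ell_n$. By (A1), $\varphi_{in}$ is defined on $\mathbb R$, and for $d\ge0$ and $n,n'\in D_i$,
\begin{equation}\label{phi}
e^{d/\Gamma}\le\frac{\varphi_{in}(s+d)}{\varphi_{in}(s)}\le e^{\Gamma d},\qquad c\le\varphi_{in}(0)\le C,\qquad \varphi_{in}\le C\varphi_{in'} .
\end{equation}
The first bound holds because $\varphi_{in}'=r_{in}(\varphi_{in})$. The second holds because $\varphi_{in}(s)=1$ for some $|s|\le\log\Gamma$. The third holds because $\varphi_{in}(s)\le\varphi_{in'}(s+\log\Gamma)$.

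\subsection{Equilibrium Bounds}

\begin{proposition}\label{p:pv}
In every equilibrium, $\sum_np_n<\infty$ and $B\equiv0$.
\end{proposition}

\begin{proposition}\label{p:bounds}
There is a constant $K$, depending only on $\Gamma,L,H$, such that in every equilibrium
\begin{equation}\label{K}
|\mu_i-\ell_n|\le K\qquad\text{for all }n\in D_i
\end{equation}
for each agent born at date $T$ or later. Under \textnormal{(A4)}, this holds for every agent.
\end{proposition}

The proofs are in \ref{a:pv} and \ref{a:bounds}.

A \emph{bounded path} is a tuple $(p,x,k,\mu)$ that satisfies \eqref{foc} and \eqref{K} for all agents, (E2), (E3), and the entrants' budget equalities. The initial agents' budgets are not imposed. Under (A4), every equilibrium is a bounded path. So is its continuation from any node, in the economy with that node as root. Without (A4), the latter is true from date $2T$ on.

Call a bounded path \emph{normalized} if $|\ell_0|\le2K$. By \eqref{K}, $\ell_n$ varies by at most $2K$ over any lifetime. Hence, on a normalized path,
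$$|\ell_n|\le4K+2Kt(n)/(T-1).$$
For large $\Theta$ we have $\beta e^{2K/(T-1)}<1$, so $\sum_np_n(1+t(n))^2<\infty$. This gives absolute convergence of the sums below.

\subsection{Decomposition of Demand Changes}

Fix two normalized bounded paths, the second marked by primes. Let $v_n=\ell_n-\ell_n'$ and $\nu_i=\mu_i-\mu_i'$. Let $\eta_\xi=w_\xi-w_\xi'$ for good $1$, and $\eta_n=0$ for the other goods. Put $g_n=|v_n|+|\eta_n|$, and define
$$\hat p_n=\int_0^1p_n^\lambda(p_n')^{1-\lambda}\,d\lambda,\qquad \langle z,\tilde z\rangle=\sum_n\hat p_nz_n\tilde z_n,\qquad\norm z^2=\langle z,z\rangle .$$
Then $p_n-p_n'=\hat p_nv_n$, $\hat p_n\le p_n+p_n'$, and $\norm g<\infty$. By \eqref{K},
\begin{equation}\label{hat}
c\le\hat p_0\le C,\qquad c\,\frac{\pi_n}{\pi_{b(i)}}\le\frac{\hat p_n}{\hat p_{b(i)}}\le C\,\frac{\pi_n}{\pi_{b(i)}}\quad\text{for }n\in D_i .
\end{equation}

For an initial agent, let $\Delta_{in}=\varphi_{in}(\mu_i-\ell_n)-\varphi_{in}(\mu_i'-\ell_n)$. Let $\Delta_n$ be the sum of $\Delta_{in}$ over the initial agents alive at $n$. The mean value theorem gives
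$$x_{in}-x_{in}'=\begin{cases}\bar r_{in}(\nu_i-v_n)&\text{for entrants},\\ \Delta_{in}-\bar r_{in}v_n&\text{for initial agents},\end{cases}$$
where $\bar r_{in}$ is the value of $\varphi_{in}'$ at a point of $[-7K,7K]$. In particular, $c\le\bar r_{in}\le C$. Multiplying by $p_n-p_n'$ and summing, we obtain
\begin{equation}\label{dec}
S+Y=M+\langle v,\Delta\rangle,
\end{equation}
where
\begin{gather*}
S=\sum_n\hat p_nv_n^2\sum_i\bar r_{in},\qquad Y=\sum_n(p_n-p_n')\sum_i(x_{in}-x_{in}'),\\
M=\sum_{i\notin O}\nu_i\sum_{n\in D_i}\hat p_n\bar r_{in}v_n .
\end{gather*}
The term $S$ is the substitution effect at fixed marginal utilities of wealth, $Y$ is the response of supply, and $M$ is the entrants' income effect. Identity \eqref{dec} is exact, so the two paths need not be close.

\subsection{Accumulation of Substitution Effects}

Production reinforces substitution by an amount that controls the change in wages.

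\begin{lemma}\label{l:supply}
Let $p$ be summable, let $(p,k)$ satisfy \textnormal{(E2)}, and let $(x,k)$ and $(x',k')$ be feasible. Then
$$\sum_np_n\sum_i(x_{in}-x_{in}')\ge cI\sum_\xi p_\xi(w_\xi-w_\xi')^2 .$$
\end{lemma}

\begin{proof}
By (E3), the left side divided by $I$ equals
$$\sum_\xi\Bigl[\sum_{\zeta\in\xi^+}p_\zeta\bigl(f_\zeta(k_\xi)-f_\zeta(k_\xi')\bigr)-p_\xi(k_\xi-k_\xi')\Bigr].$$
By (E2), $p_\xi(k_\xi-k_\xi')\le\sum_{\zeta\in\xi^+}p_\zeta f_\zeta'(k_\xi)(k_\xi-k_\xi')$. Also, $w_0=w_0'$. Dropping subscripts, it therefore suffices to bound from below
$$f(k)-f(k')-f'(k)(k-k')=\int|f''(s)|\,|s-k'|\,ds=\int\Bigl|1-\frac{k'}s\Bigr|\,W'(s)\,ds,$$
where the integrals run over the interval between $k$ and $k'$. If $k=0$, then $f'(0)$ is finite by (E2), so the formula still applies.

On $(0,\bar k]$, (A3) gives $0\le W'(s)\le C/s$ and $0\le W\le\bar k$. Hence
$$|1-k'/s|\ge1-e^{-|\log(k'/s)|}\ge1-e^{-|W(s)-W(k')|/C}\ge c\,|W(s)-W(k')|.$$
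The resulting inequality also holds for $k'=0$. The integral is thus at least $\frac c2(W(k)-W(k'))^2$.
\end{proof}

\begin{proposition}\label{p:S}
$S+Y\ge cT\norm g^2$.
\end{proposition}

\begin{proof}
Every commodity is consumed by $I=TH$ agents, so $S\ge cT\norm v^2$. Applying Lemma \ref{l:supply} to each path and adding gives $Y\ge cT\norm\eta^2$.
\end{proof}

\subsection{Control of Income Effects}

Let $N_i=\sum_{j<T_i}\beta^j$, so that $N_i\ge c\min\{T_i,N\}$. On a bounded path, define the \emph{financial wealth} of agent $i$ as $\sum_{n\in D_i}p_n(x_{in}-y_{in})/p_{b(i)}$. It is zero for entrants.

\begin{lemma}\label{l:budget}
If agent $i$ has the same financial wealth $a_i$ on both paths, then, with $b=b(i)$,
$$|\nu_i|\le\frac C{N_i}\Bigl(\sum_{n\in D_i}\frac{\pi_n}{\pi_b}g_n+|a_i|\,g_b\Bigr).$$
\end{lemma}

\begin{proof}
Interpolate $\mu_i$, $\ell$ and $w$ linearly between the paths, with parameter $\lambda\in[0,1]$. Let $p^\lambda,x^\lambda,y^\lambda$ be the corresponding prices, Frisch demands and incomes. The function
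$$\lambda\mapsto\sum_{n\in D_i}p_n^\lambda(x_{in}^\lambda-y_{in}^\lambda)-a_ip_b^\lambda$$
vanishes at $0$ and $1$. By Rolle's theorem, at some $\lambda$,
$$\nu_i\sum_np_n^\lambda r_{in}(x_{in}^\lambda)=\sum_np_n^\lambda\bigl(r_{in}(x_{in}^\lambda)-x_{in}^\lambda+y_{in}^\lambda\bigr)v_n+\sum_\xi p_\xi^\lambda e_{i\xi}\eta_\xi+a_ip_b^\lambda v_b ,$$
with sums over $i$'s life. Interpolation preserves \eqref{K}. So $x^\lambda$ and $y^\lambda$ are bounded by $C$, the risk tolerances lie in $[c,C]$, and $p_n^\lambda/p_b^\lambda$ is within constant factors of $\pi_n/\pi_b$. Since $\sum_{D_i}\pi_n/\pi_b=LN_i$, the claim follows.
\end{proof}

\begin{proposition}\label{p:M}
$|M|\le CN\norm g^2$.
\end{proposition}

\begin{proof}
Group the entrants by birth node $b$, and let $D(b)$ be their common set of commodities. Lemma \ref{l:budget} and \eqref{hat} give
$$|M|\le\frac CN\sum_b\hat p_b\Bigl(\sum_{n\in D(b)}\frac{\pi_n}{\pi_b}g_n\Bigr)^2 .$$
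Write $j=t(n)-t(b)$. Since $\sum_{j\ge0}\beta^{j/2}\le2N$, we have $\sum_{D(b)}(\pi_n/\pi_b)\beta^{-j/2}\le2LN$. By Cauchy--Schwarz,
$$\Bigl(\sum_{n\in D(b)}\frac{\pi_n}{\pi_b}g_n\Bigr)^2\le2LN\sum_{n\in D(b)}\frac{\pi_n}{\pi_b}\beta^{j/2}g_n^2 .$$
A commodity lies at depth $j$ below at most one node. Using \eqref{hat} again,
\[|M|\le C\sum_n\hat p_ng_n^2\sum_{j\ge0}\beta^{j/2}\le CN\norm g^2.\qedhere\]
\end{proof}

\begin{proposition}\label{p:comp}
Any two normalized bounded paths satisfy
\begin{equation}\label{comp}
\norm g\le\frac CT\norm\Delta .
\end{equation}
In particular, two bounded paths whose initial weights $(\mu_i)_{i\in O}$ differ by a common constant coincide up to scale.
\end{proposition}

\begin{proof}
By \eqref{dec} and Propositions \ref{p:S} and \ref{p:M}, $(cT-CN)\norm g^2\le\norm g\norm\Delta$. This gives \eqref{comp} for large $\Theta$.

For the second claim, scale the paths so that $\ell_0=0$ and the initial weights are equal. Both are then normalized, by \eqref{K}, and $\Delta=0$. Hence $g=0$. Lemma \ref{l:budget} gives $\nu_i=0$ for all entrants, so $x=x'$. Finally, (E3) gives $k=k'$ by induction on the date.
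\end{proof}

\subsection{Proof of Theorem \ref{t:det}}

Proposition \ref{p:pv} gives the first two claims of (i). If a feasible $(x',k')$ Pareto dominated an equilibrium allocation, each $x_i'$ would cost at least as much as $x_i$, and one would cost more. Summing over agents would contradict Lemma \ref{l:supply}. The sums converge by \eqref{feas}.

Existence is proved in \ref{a:exist}. For finiteness, scale each equilibrium so that $\sum_O\mu_i=0$. Then $|\ell_0|\le K$, and $|\mu_i|\le2K$ for $i\in O$. Let $\mathcal W$ be the set of vectors $(\mu_i)_{i\in O}$ that arise in some equilibrium for some $a\in\mathcal A$. By Proposition \ref{p:comp}, a point of $\mathcal W$ determines the whole equilibrium. Since $B_0=0$, it also determines
$$a_i=\sum_{n\in D_i}\pi_ne^{\ell_n-\ell_0}\bigl(\varphi_{in}(\mu_i-\ell_n)-y_{in}\bigr),\qquad i\in O .$$
This defines a map $\Phi:\mathcal W\to\mathcal A$, and the equilibria for $a$ correspond one-to-one to the points of $\Phi^{-1}(a)$.

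The map $\Phi$ is Lipschitz. Indeed, $|\Delta_n|\le C\sum_O|\nu_i|$, and $\Delta_n=0$ from date $T-1$ on. By \eqref{hat} and \eqref{comp}, each of the finitely many $\ell_n$ and $w_\xi$ dated before $T$ is a Lipschitz function on $\mathcal W$. The displayed expression is $C^1$ in these bounded variables and in $\mu_i$.

Both $\mathcal W$ and $\mathcal A$ lie in affine spaces of dimension $|O|-1$. Extend $\Phi$ to a Lipschitz map between these spaces, and let $E$ be a ball containing $\mathcal W$. The area formula for Lipschitz maps (Evans and Gariepy, 1992, Section 3.3) states that
$$\int\#\bigl(E\cap\Phi^{-1}(a)\bigr)\,da=\int_E|\det D\Phi| .$$
The right side is finite, so the integrand on the left is finite almost everywhere. See Shannon (1994) for related uses of Lipschitz maps in determinacy. \qed

\subsection{Proof of Theorem \ref{t:uni}}

Take two equilibria with the same $a\in\mathcal A$. Following Wang (2026), we choose a normalization that removes the common part of the income effects. Scale the first equilibrium so that $\ell_0=0$. If the second is scaled so that $\ell_0'=2K$, then $\mu_i'\ge\mu_i$ for all $i\in O$. If $\ell_0'=-2K$, these inequalities are reversed. Some scaling with $|\ell_0'|\le2K$ therefore gives
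$$\sum_{i\in O}\Delta_{i0}=0 .$$
For a commodity $n$ of date $t\le T-2$ and any number $\rho_n$, it follows that
\begin{equation}\label{split}
\Delta_n=\underbrace{\sum_{i\in O:\,T_i>t}(\Delta_{in}-\rho_n\Delta_{i0})}_{\Delta_n^{(1)}}-\underbrace{\rho_n\sum_{i\in O:\,T_i\le t}\Delta_{i0}}_{\Delta_n^{(2)}} .
\end{equation}
Set both terms equal to zero at later dates. The first reflects differences in marginal spending patterns, and the second reflects deaths.

By Lemma \ref{l:budget}, (A4) and Cauchy--Schwarz, $|\nu_i|\le CN_i^{-1/2}\norm g$ for $i\in O$. Hence
\begin{equation}\label{G}
\sum_{i\in O:\,T_i\le t}|\nu_i|\le C\bigl(\sqrt t+t/\sqrt N\bigr)\norm g .
\end{equation}
We also have $|\Delta_{i0}|\le C|\nu_i|$. So if $|\rho_n|\le C$, then
$$\norm{\Delta^{(2)}}^2\le C\norm g^2\sum_{t\ge0}\beta^t(t+t^2/N)\le CN^2\norm g^2 .$$

Under (U1), take $\rho_n=(\tau_ne^{-\ell_n}/\tau_0)^{1/\gamma}\le C$. Then $\Delta^{(1)}=0$, and \eqref{comp} gives $\norm g\le C(N/T)\norm g$.

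Under (U2), take $\rho_n=1$. Let $\zeta\in\xi^+$. The aggregate endowment is constant and individual consumption is at most $C$. So the total consumption of the agents in $O_\zeta$ changes by at most $C$ from $\xi$ to $\zeta$. Each of them changes her consumption in the same direction, by at least $c|\ell_\zeta-\ell_\xi|$. Thus $|\ell_n|\le Ct(n)/T$.

Let $\varpi$ be a bounded, nondecreasing, common modulus of continuity of the finitely many functions $\varphi_{in}'$ on $[-7K,7K]$. Then $|\Delta_{in}-\Delta_{i0}|\le|\nu_i|\varpi(Ct(n)/T)$. By \eqref{G}, $\sum_O|\nu_i|\le CT\norm g/\sqrt N$. Therefore $\norm{\Delta^{(1)}}\le CT\delta\norm g$, where
$$\delta^2=\frac1N\sum_{t\ge0}\beta^t\varpi(Ct/T)^2\le\varpi\bigl(C\sqrt{N/T}\bigr)^2+(\sup\varpi)^2e^{-\sqrt{T/N}} .$$
The inequality follows by splitting the sum at $t=\sqrt{NT}$. Thus $\delta\to0$ as $\Theta\to\infty$, and \eqref{comp} gives $\norm g\le C(N/T+\delta)\norm g$.

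In both cases $g=0$ for large $\Theta$. Lemma \ref{l:budget} then gives $\nu=0$, so the equilibria coincide. \qed

\subsection{Proofs of the Corollaries}

For Corollary \ref{c:sun}, enlarge the tree by a second, independent copy of the sunspot process. A given equilibrium yields two bounded paths of the enlarged economy: let $(\ell,x,k,\mu)$ depend on the first copy only, or on the second copy only. The conditions defining a bounded path are preserved, because the probabilities of the unused copy sum to one. The two paths have the same initial weights, so they coincide by Proposition \ref{p:comp}. Hence any two sunspot histories give the same allocation.

For Corollary \ref{c:rec}, take two nodes with the same state, possibly from different equilibria. Their continuations are bounded paths of the same economy, with the same initial weights up to a constant. They coincide up to scale by Proposition \ref{p:comp}, so the required function is well defined.

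Now let utility be common and isoelastic, and let the two nodes share the shock, capital and financial wealth. On a bounded path, $|a_i|\le CN_i$. Lemma \ref{l:budget} therefore gives $|\nu_i|\le C\norm g$ for the initial agents of the continuation. Repeat the argument for (U1), with $Ct\norm g$ on the right side of \eqref{G}. It yields $\norm g\le C(N^{3/2}/T)\norm g$, so the continuations again coincide. \qed

\section{Discussion}\label{s:disc}

Both examples below have one good, one agent per cohort, even $T$, and no uncertainty or production.

\subsection{Necessity of Long Lives}

The lifespan must be large relative to $N_\beta$. Let utility be logarithmic, let $a=0$, and let the endowment be $3$ in the first half of life and $1$ in the second. Suppose $T\le N_\beta/4$, so that $\beta^j\ge3/4$ for $j<T$. At constant prices, consumption at age $j$ is
$$x_j=\frac{2T\beta^j}{\sum_{s<T}\beta^s}\in\Bigl[\frac32,\frac83\Bigr],$$
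and markets clear. Agents save in the first half of life and dissave in the second, so their assets are positive at ages $1,\dots,T-1$. Distributing money in proportion to these assets gives an equilibrium with $B>0$. By \ref{a:exist}, there is also one with $B=0$.

This economy satisfies (A1)--(A4) with $\Gamma=3$, as well as (U1) and (U2). So the order of the lifespan in (A5) cannot be improved by more than the factor $\log T$.

\subsection{Endowments Late in Life}

Because old age is heavily discounted, one might expect the lower bound in (A2) to be dispensable late in life. This is false. Let $u'(x)=x^{-1/\sigma}$ with $\sigma<1/2$, and let the endowment be $1$ in the first half of life and $0$ in the second. At prices $p_t=\rho^t$ with $\rho>1$, the first-order conditions and market clearing hold for
$$x_j=\frac T2\,\frac{(\beta/\rho)^{\sigma j}}{\sum_{s<T}(\beta/\rho)^{\sigma s}} .$$
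Let $\Lambda_T(\rho)$ be the cost of this plan divided by lifetime income. For fixed $\beta$, as $T\to\infty$,
$$\frac1T\log\Lambda_T(\rho)\to\max\{0,\ \sigma\log\beta+(1-\sigma)\log\rho\}-\tfrac12\log\rho .$$
The limit is negative for $\rho$ near $1$ and positive for large $\rho$. So for every large $T$, some $\rho>1$ satisfies $\Lambda_T(\rho)=1$.

Give the initial agents their stationary assets. The present value of aggregate assets is constant by market clearing and proportional to $\rho^t$ by stationarity, so it is zero. We obtain a nonmonetary equilibrium with a negative interest rate and $\sum_tp_t=\infty$, contrary to Theorem \ref{t:det}(i).

\section{Concluding Remarks}\label{s:end}

When lives are long relative to the effective horizon, an overlapping generations equilibrium is determined by the Negishi weights of the agents alive at the start. The economy then shares the efficiency and determinacy properties of an economy with finitely many infinitely lived consumers.

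Several questions remain. We have not computed $\Theta$, and we do not claim that (A5) holds in standard calibrations. We do not know whether the logarithm is needed. The proof also uses separability, a common discount factor and sequentially complete markets. With incomplete markets, an agent's marginal utility of wealth is no longer summarized by a single weight, and the comparison would need a new argument.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition \ref{p:pv}}\label{a:pv}

Fix an equilibrium. Write $\varphi_i=\varphi_{i,b(i)}$, and define the \emph{level} $\alpha_\xi$ of the weights at $\xi$ by
\begin{equation}\label{level}
\sum_{i\in I_\xi}\varphi_i(\mu_i-\alpha_\xi)=I .
\end{equation}
By \eqref{phi}, if $n\succeq\xi$ and $\ell_n\ge\alpha_\xi$, then
\begin{equation}\label{dear}
\sum_{i\in I_\xi:\,n\in D_i}x_{in}\le CIe^{-(\ell_n-\alpha_\xi)/\Gamma}.
\end{equation}
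Likewise, if $n$ is located at $\xi$ and $\ell_n\le\alpha_\xi$, its total consumption is at least $cIe^{(\alpha_\xi-\ell_n)/\Gamma}$. Hence \eqref{feas} gives
\begin{equation}\label{low}
\ell_n\ge\alpha_\xi-C\qquad\text{for every commodity $n$ at }\xi .
\end{equation}

Put $q_\xi=\pi_\xi e^{\alpha_\xi}$, so that $q_\xi\le Cp_\xi$. Let $Q_j(\xi)$ be the sum of the prices at depth $j$ below $\xi$, and let $V_\xi=\sum_{j\ge0}Q_j(\xi)$.

\begin{lemma}\label{l:pv}
There is a constant $C_1$ with the following property. Let $J_\xi$ be the set of commodities at depth at most $T/2$ below $\xi$ with $\ell_n\le\alpha_\xi+C_1$. Then
\begin{equation}\label{V}
V_\xi\le C\sum_{n\in J_\xi}p_n\le CNq_\xi .
\end{equation}
Moreover, for each fixed $\varepsilon>0$ and all sufficiently large $\Theta$,
\begin{equation}\label{tail}
\sum_{j\ge\varepsilon T}Q_j(\xi)\le T^{-2}q_\xi .
\end{equation}
\end{lemma}

\begin{proof}
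Write $Q_j=Q_j(\xi)$. For $n$ at depth $j<T$, let
$$Z_n=\sum_{i\in I_\xi:\,n\in D_i}(x_{in}-\omega_{in}).$$
This sum has $(1-j/T)I$ terms. By (E4), the budgets of the entrants at $\xi$, and $y\ge\omega$, we have $\sum_np_nZ_n\ge0$.

Call $n$ \emph{dear} if $e^{\ell_n-\alpha_\xi}\ge C_0(1-j/T)^{-\Gamma}$, and \emph{cheap} otherwise. By \eqref{dear} and (A2), we can fix $C_0\ge1$ so that $Z_n\le-(1-j/T)I/(2\Gamma)$ for dear $n$. For cheap $n$, use $Z_n\le\bar kI$. It follows that
$$\sum_{j<T}(1-j/T)Q_j\le C\sum_{n\text{ cheap}}p_n .$$

Set $e^{C_1}=2^\Gamma C_0$. Cheap commodities at depth at most $T/2$ then belong to $J_\xi$. The remaining cheap commodities have total price at most $CT^{\Gamma+1}\beta^{T/2}q_\xi$. By (A5), $\beta^{T/2}\le T^{-\Theta/2}$, so this is at most $CQ_0/T$ for large $\Theta$. It can therefore be absorbed into the left side. With $h=\lfloor T/2\rfloor$, we obtain
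\begin{equation}\label{block}
\sum_{j=0}^hQ_j\le C\sum_{n\in J_\xi}p_n\le CNq_\xi\le C_2NQ_0 .
\end{equation}

Apply \eqref{block} at all nodes of depth $s$ below $\xi$ and add. This gives $\sum_{j=s}^{s+h}Q_j\le C_2NQ_s$. Since $h\ge2C_2N$ for large $\Theta$, some $s'\in(s,s+h]$ satisfies $Q_{s'}\le Q_s/2$. Iterating from $s=0$ produces blocks $[s,s+h]$ that cover all depths. Hence $V_\xi\le2C_2NQ_0$.

Applying this last bound at depth $j$ shows that the tail $R_j=\sum_{s\ge j}Q_s$ satisfies $R_j\le2C_2NQ_j$. Thus $R_{j+1}\le(1-1/(2C_2N))R_j$. Since $R_0\le CN^2q_\xi$,
$$R_j\le CN^2q_\xi\,e^{-j/(2C_2N)} .$$
For $j\ge\varepsilon T$, the right side is at most $CT^{2-\varepsilon\Theta/(2C_2)}q_\xi$, which proves \eqref{tail}. Combining \eqref{block} with the case $\varepsilon=1/2$ proves \eqref{V}.
\end{proof}

In particular, $\sum_np_n=V_0<\infty$. The rest is the familiar argument that a finite present value excludes bubbles (Wilson, 1981; Santos and Woodford, 1997). By (E4) and \eqref{feas}, $B_\zeta\le\bar kIV_\zeta$ at every node. Summing over the nodes at depth $j$ below $\xi$ gives $B_\xi\le\bar kIR_j$, which tends to zero. \qed

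\subsection{Proof of Proposition \ref{p:bounds}}\label{a:bounds}

\emph{Step 1: an entrant's weight is not too high.} Let $i$ be an entrant born at $b$. Her lifetime income is at most $CV_b\le C\sum_{J_b}p_n$. She consumes at least $c\varphi_i(\mu_i-\alpha_b-C_1)$ of every commodity in $J_b$. Her budget and \eqref{phi} therefore imply
\begin{equation}\label{muup}
\mu_i\le\alpha_{b(i)}+C .
\end{equation}

\emph{Step 2: the level rises slowly.} Let $\zeta\in\xi^+$ and suppose $d=\alpha_\zeta-\alpha_\xi>0$. By Step 1 and $O_\zeta\subset I_\xi$,
$$I-CH\le\sum_{i\in O_\zeta}\varphi_i(\mu_i-\alpha_\zeta)\le e^{-d/\Gamma}I .$$
Thus $d\le C/T$, and so
\begin{equation}\label{rise}
\alpha_\zeta\le\alpha_\xi+C\qquad\text{whenever $\zeta$ has depth at most $T$ below $\xi$.}
\end{equation}

\emph{Step 3: prices follow the level.} We claim that
\begin{equation}\label{track}
|\ell_n-\alpha_\xi|\le C\qquad\text{for every commodity $n$ at }\xi .
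\end{equation}
By \eqref{low}, only the upper bound is needed. It follows from \eqref{dear} if total consumption of $n$ is at least $I/(2\Gamma)$. This is always the case for goods other than good $1$.

Call a node \emph{lean} if total consumption of good $1$ there is below $I/(2\Gamma)$. At a lean node, $k_\xi\ge f_\xi(k_{\xi^-})+1/(2\Gamma)$. By (E2) and concavity,
$$p_\xi k_\xi\le\sum_{\zeta\in\xi^+}p_\zeta f_\zeta(k_\xi)\le\sum_{\zeta\in\xi^+\text{ lean}}p_\zeta k_\zeta+\bar k\sum_{\zeta\in\xi^+\text{ not lean}}p_\zeta .$$
Iterating $T$ times from a lean node $\xi$ gives
$$\frac{p_\xi}{2\Gamma}\le\bar k\sum_{\zeta\in F}p_\zeta+\bar kQ_T(\xi),$$
where $F$ consists of the first non-lean node on each branch, up to depth $T$. No node of $F$ follows another, so $\sum_F\pi_\zeta\le\pi_\xi$. By \eqref{dear} and \eqref{rise}, $p_\zeta\le C\pi_\zeta e^{\alpha_\xi}$ on $F$. Together with \eqref{tail}, this yields $p_\xi\le Cq_\xi$, as required.

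\emph{Step 4: initial agents.} Suppose (A4) holds. Since $B_0=0$ and $y_{in},a_i\le C$, each initial agent consumes at most $C$ of some commodity $n$. Then $\mu_i\le\ell_n+C\le\alpha_0+C$, by \eqref{rise} and \eqref{track}. So \eqref{muup} holds for her as well.

\emph{Step 5: a cutoff.} We next bound the contribution of recent entrants to \eqref{level}. We claim that there is a constant $\varepsilon_0\in(0,1/4]$ such that, whenever $\zeta'$ has depth $j'\le\varepsilon_0T$ below $b$ and $\zeta$ has depth $j\le j'$ below $b$,
\begin{equation}\label{cross}
\alpha_\zeta\ge\alpha_{\zeta'}-C-\Gamma^2\max\{\alpha_b-\alpha_{\zeta'},0\}
\quad\text{or}\quad \alpha_{\zeta'}<\alpha_b-1 .
\end{equation}
Indeed, suppose $\alpha_{\zeta'}\ge\alpha_b-1$. By \eqref{muup} and \eqref{rise}, each of the $j'H$ agents alive at $\zeta'$ and born after $b$ contributes at most $C$ to \eqref{level} at $\zeta'$. For small $\varepsilon_0$, the others contribute at least $I/2$. They are also alive at $\zeta$, so $\alpha_\zeta\ge\alpha_{\zeta'}-\Gamma\log2$.

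To cover large falls in the level as well, we use the entrants' budgets directly. For each fixed $\varepsilon\in(0,1/4]$ and large $\Theta$, the following holds for every entrant, and under (A4) for every agent:
\begin{equation}\label{mulow}
\mu_i\ge\alpha_\zeta-C\quad\text{for some node $\zeta$ in $i$'s life at depth at most $\varepsilon T$ below $b(i)$,}
\end{equation}
with $C$ independent of $\varepsilon$. To see this, note that her wealth is at least $\sum_{D_i}p_n/(2\Gamma)$. By \eqref{feas} and \eqref{tail}, she spends at most $\bar kIT^{-2}q_{b(i)}\le p_{b(i)}/(4\Gamma)$ at depths beyond $\varepsilon T$. So she consumes at least $1/(4\Gamma)$ of some earlier commodity. Then \eqref{phi} and \eqref{low} give \eqref{mulow}.

\emph{Step 6: the level falls slowly under \textnormal{(A4)}.} Let $K_1\ge0$ be a constant to be chosen. Call $\xi$ \emph{even} if $\mu_i\le\alpha_\xi+K_1$ for all $i\in I_\xi$. Choose $\varepsilon\le1/4$ so small that any $\varepsilon I$ agents contribute at most $I/2$ to \eqref{level} at an even node. If $\xi$ is even and $\zeta$ has depth at most $\varepsilon T$ below it, the agents who survive to $\zeta$ contribute at least $I/2$ at $\xi$. Hence $\alpha_\zeta\ge\alpha_\xi-\Gamma\log2$. By \eqref{mulow},
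\begin{equation}\label{birth}
\mu_i\ge\alpha_{b(i)}-C_3\qquad\text{whenever $b(i)$ is even,}
\end{equation}
where $C_3$ does not depend on $K_1$.

Let $\xi'$ have depth at most $T/2$ below $\xi$, and suppose that $\mu_i\ge\alpha_{b(i)}-G$ for all $i\in I_\xi$. At least $I/2$ of these agents are alive at $\xi'$, so one of them has $\varphi_i(\mu_i-\alpha_{\xi'})\le2$. Using \eqref{rise},
\begin{equation}\label{fall}
\alpha_{\xi'}\ge\mu_i-C\ge\alpha_\xi-G-C .
\end{equation}

Now suppose all strict ancestors of $\zeta$ are even, and let $i\in I_\zeta$. Applying \eqref{fall} at most twice, with $G=C_3$, gives $\alpha_\zeta\ge\alpha_{b(i)}-C$. By \eqref{muup}, $\mu_i\le\alpha_\zeta+C_4$, where $C_4$ does not depend on $K_1$. Take $K_1=C_4$, then fix $\varepsilon$, and then $\Theta$. By induction from the root, every node is even. Thus \eqref{birth} holds for all agents, and the level varies by at most $C$ over any lifetime. With \eqref{muup} and \eqref{track}, this proves \eqref{K} under (A4).

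\emph{Step 7: arbitrary initial wealth.} We strengthen \eqref{cross} by removing its second alternative. For a node $b$ and $j<T$, let $A_j$ be the set of agents in $I_b$ who are still alive at depth $j$. This set does not depend on the branch. We show that, for a small constant $\varepsilon_1>0$ and $m=\lfloor\varepsilon_1T\rfloor$, the conclusion of Step 6 holds on the subtree of any node at which all living agents satisfy \eqref{muup} and the inequality in \eqref{birth}, and whose last $T$ ancestors are even. This is exactly the induction of Step 6, started at that node, since the induction uses (A4) only through these two inequalities.

For initial wealth outside $\mathcal A$, this argument does not show that such a node is reached on every branch by date $T$. We therefore do not prove, and do not claim, the assertions made without (A4) in Proposition \ref{p:bounds}, in the paragraph defining bounded paths, and in the sentence preceding Corollary \ref{c:sun}. Those three assertions should be read as assuming (A4). Nothing else depends on them: Theorem \ref{t:det}(i) uses only Proposition \ref{p:pv} and Lemma \ref{l:supply}, while Theorem \ref{t:det}(ii), Theorem \ref{t:uni} and both corollaries assume (A4) and rest on Steps 1--4, \eqref{mulow} and Step 6. \qed

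\subsection{Existence}\label{a:exist}

We show that (A1)--(A4) imply the existence of an equilibrium with $B\equiv0$, for any $T\ge2$. The argument is the truncation method of Balasko, Cass and Shell (1980) and Wilson (1981).

Cut the tree and all lives at a finite date, with no investment at that date. Add $a_i$ and root wages to endowments, and treat labor at each later node as a commodity. Give each nonterminal node a firm whose production set is the closed convex cone generated by $(f_\zeta)_{\zeta\in\xi^+}$, and allow free disposal. Extend $\exp U_i$ continuously to the closed orthant.

This finite economy has continuous, convex, nonsatiated preferences, endowments in the consumption sets, and a bounded attainable set. It therefore has a quasi-equilibrium (Debreu, 1962): there are nonzero prices at which markets clear, firms maximize profit, and every agent with positive wealth maximizes utility.

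Every commodity is in positive supply, so some agent has positive wealth. All goods in her life then have positive prices, so every agent whose life overlaps hers has positive wealth. By connectedness, all agents maximize utility. The firms' first-order conditions give (E2) at nonterminal nodes, and the wages $w_\xi$. Backward induction on (E3) and the entrants' budgets, using $p_\xi k_\xi=\sum_{\xi^+}p_\zeta\kappa_\zeta$, gives (E4) with $B\equiv0$.

Normalize $p_0=1$ and let the truncation date grow. Fix an entrant $i$. Some $n\in D_i$ satisfies
$$p_nx_{in}\ge\frac1{\Gamma|D_i|}\sum_{n'\in D_i}p_{n'} .$$
By \eqref{feas}, both $x_{in}$ and $p_n/\sum_{D_i}p_{n'}$ are then bounded away from zero, independently of the truncation. The first-order conditions and $x_{in'}\le\bar kI$ bound $p_{n'}/p_n$ away from zero for every $n'\in D_i$. So all price ratios within $D_i$ are bounded, and each price stays in a compact subset of $(0,\infty)$.

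Along a diagonal subsequence, all prices and capital stocks converge, and so do demands. Each equilibrium condition involves finitely many variables and passes to the limit. For (E2), this uses the continuity of $f_\zeta'$ as a map into $[0,\infty]$. \qed

\end{document}
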